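\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\fE}{\mathcal{E}}
\newcommand{\fB}{\mathcal{B}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\jp}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}
\title{Global restriction for elliptic hyperboloids by splitting at the median}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bruce's global Fourier restriction theorems for elliptic hyperboloids, unconditional and conditional, in their full ranges. After a Lorentz transformation, any bounded subset of the hyperboloid consists of two angularly separated parts of comparable measure and a small remainder. This one cut turns bilinear estimates into global linear ones, without Whitney decompositions, almost orthogonality, or Strichartz estimates.
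\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to simplify the proofs of the global restriction estimates of Bruce \cite{Bruce} for the hyperboloid
\[
\Sigma:=\{(\tau,\xi)\in\R\times\R^d:\tau=\jp{\xi}\},\qquad \jp{\xi}:=\sqrt{1+|\xi|^2},\qquad d\ge2.
\]
This surface is close to a paraboloid near its vertex $(1,0)$ and close to a cone at infinity, so a global estimate has to respect two different scalings. The $L^2$ theory is due to Strichartz \cite{Strichartz}. Estimates in the larger bilinear range were found for the one-sheeted hyperboloid in $\R^3$ by Bruce, Oliveira e Silva, and Stovall \cite{BOS}, and then for $\Sigma$ in \cite{Bruce}.

We give $\Sigma$ the Lorentz-invariant measure $d\mu=d\xi/\jp{\xi}$ and study the extension operator
\[
\fE f(t,x):=\int_\Sigma e^{i(t,x)\cdot(\tau,\xi)}f(\tau,\xi)\,d\mu(\tau,\xi).
\]
As in \cite{Bruce}, $\fE(p\to q)$ means that $\fE$ is bounded from $L^p(\Sigma,\mu)$ to $L^q(\R\times\R^d)$, and $\fE_0(p\to q)$ means that this bound holds for functions supported in $\Sigma_0:=\Sigma\cap\{|\xi|\le2\}$. Put
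\[
q_*:=\frac{2(d+3)}{d+1},\qquad a(q):=1-\frac{d+2}{dq},\qquad b(q):=1-\frac{d+1}{(d-1)q}.
\]
The parabolic and conic scalings force $(\frac{d}{d+2}q)'\le p\le(\frac{d-1}{d+1}q)'$, which we write as
\begin{equation}\label{scaling}
b(q)\le\frac1p\le a(q).
\end{equation}
The expected range of estimates, whose necessity is shown in \cite[Section 2]{Bruce}, is the following.

\begin{conjecture}[Bruce]\label{conj}
Let $p\le q$ satisfy \eqref{scaling}. Then $\fE(p\to q)$ holds unless $p=q\in\{\frac{2d}{d-1},\frac{2(d+1)}{d}\}$.
\end{conjecture}

We reprove both main results of \cite{Bruce}.

\begin{theorem}[Bruce]\label{unconditional}
The estimate $\fE(p\to q)$ holds for all $(p,q)$ that satisfy \eqref{scaling} and $q>\max\{q_*,p\}$. In dimension $d=2$ it also holds for $\frac{10}{3}<p=q<4$.
\end{theorem}

\begin{theorem}[Bruce]\label{conditional}
Let $q_0<q_*$ and $\frac1{p_0}=a(q_0)$, and assume $\fE_0(p_0\to q_0)$. Then $\fE(p\to q)$ holds for all $(p,q)$ that satisfy \eqref{scaling}, $\max\{q_0,p\}<q<q_*$, and
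\begin{equation}\label{extra}
\frac1p>\frac{2}{(d-1)(d+3)}\bigg(\frac{1/q-1/q_*}{1/q_0-1/q_*}+\frac{d^2+2d-7}{4}\bigg).
\end{equation}
\end{theorem}

The proof of Theorem \ref{unconditional} in \cite{Bruce}, the only earlier one that we know, has three stages. The estimate on $\Sigma_0$ comes from Tao's bilinear theorem \cite{Tao03} and the method of Tao, Vargas, and Vega \cite{TVV}. It is extended to dyadic frusta by a second Whitney decomposition, almost orthogonality, and a bilinear theorem of Candy \cite{Candy}. The frusta are then summed by means of mixed-norm Strichartz estimates (compare \cite{COSS}), with the diagonal case referred to \cite{BOS}.

We replace all three stages by one argument. Let $|f|\le\chi_\Omega$, and move the hyperbolic median of $\Omega$ to the vertex. The directions $\xi/|\xi|$ then have mean zero on $\Omega$. Hence, apart from a small remainder, $\Omega$ consists of two angularly separated parts, each with a fixed share of the measure. Their interaction is a bilinear term. When $p<q$, their separate contributions add up to a fixed fraction, less than one, of the best possible bound for $\fE f$, and so they can be absorbed.

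Besides Marcinkiewicz interpolation, our proof of Theorem \ref{unconditional} quotes only the $L^2$ bilinear theorem of Candy that is also quoted in \cite{Bruce}. There it is applied to two pieces of the same frustum; we apply it to pieces of different frusta as well. Theorem \ref{conditional} still requires conic decoupling \cite{BD}, but only on whole frusta. The rescaling of thin sectors, which takes up most of \cite[Section 5]{Bruce}, is not needed.

Several ingredients are borrowed. Working with sets and summing two geometric series comes from \cite{TVV}. Bilinear estimates at unequal frequencies were used in the refined Strichartz inequalities of \cite{Ramos} and \cite{Candy}. Bounding a sum pointwise by its largest term plus a transversal product is the basic step of Bourgain and Guth \cite{BG}, and the gain from $p<q$ is analogous to the strict subadditivity of Lions \cite{Lions}. Centering a measure by a M\"obius transformation goes back to Hersch \cite{Hersch}, and centering followed by a balanced cut is the method behind the separator theorem of \cite{MTTV}. The idea of interpolating decoupling with a bilinear estimate is taken from \cite{BOS,Bruce}. Our contribution is the use of a balanced cut for the bilinear-to-linear deduction.

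Section \ref{sec:bilinear} contains the bilinear estimates. Section \ref{sec:split} contains the splitting argument and the proof of Theorem \ref{unconditional}. Theorem \ref{conditional} is proved in Section \ref{sec:decoupling}, and Section \ref{sec:remarks} comments on the rest of Conjecture \ref{conj}.

\medskip
{\bf Notation.} The constants $A$ and $C$, and those implied by $\lesssim$, $\sim$, and $O(\cdot)$, may change from line to line. They depend only on $d$ and on the exponents involved. All sets and functions are measurable. Lorentz transformations $L$ are understood to preserve $\Sigma$. They act transitively on $\Sigma$, preserve $\mu$, and satisfy
\begin{equation}\label{invariance}
\fE(f\circ L^{-1})=(\fE f)\circ L^{T},\qquad|\det L|=1.
\end{equation}

\section{Bilinear restriction on frusta}\label{sec:bilinear}

The \emph{direction} of a point $(\tau,\xi)\in\Sigma$ other than the vertex is $\omega:=\xi/|\xi|$. For $0<\delta\le1$, two sets are \emph{$\delta$-separated} if their sets of directions are at distance at least $\delta$. We write $\fB(p\to q)$ for the statement that
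\[
\|\fE f_1\,\fE f_2\|_{q/2}\lesssim\delta^{-A}\mu(\Omega_1\cup\Omega_2)^{2/p}
\]
whenever $\Omega_1,\Omega_2$ are bounded and $\delta$-separated and $|f_j|\le\chi_{\Omega_j}$. In this section we derive estimates of this kind from the following theorem, which extends those of Wolff \cite{Wolff} and Tao \cite{Tao01,Tao03}.

\begin{theorem}[{Candy \cite[Theorem 1.10]{Candy}}]\label{candy}
Let $q_*<q\le4$. For distinct $\eta_1,\eta_2\in\R^d$ with $|\eta_1|\le2|\eta_2|$, set $\tau_j:=\jp{\eta_j}$ and
\[
\alpha:=\frac{\big||\eta_1|-|\eta_2|\big|}{\tau_1\tau_2}+\bigg(\frac{|\eta_1||\eta_2|-\eta_1\cdot\eta_2}{\tau_1\tau_2}\bigg)^{1/2},\qquad\beta:=\min\{1,\alpha\tau_1\}.
\]
If $f_j$ is supported where $|\xi-\eta_j|\le c\alpha\tau_j$, with $c=c(d,q)>0$ sufficiently small, then
\[
\|\fE f_1\,\fE f_2\|_{q/2}\lesssim(\alpha\tau_1)^{d-1-\frac{2(d+1)}q}\Big(\frac{\beta\tau_1}{\tau_2}\Big)^{1-\frac2q}\|f_1\|_2\|f_2\|_2.
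\]
\end{theorem}

We have taken both masses in \cite{Candy} equal to $1$ and both Lebesgue exponents equal to $q/2$, and we have shrunk the supports to balls (note that $\alpha\lesssim\beta$). Our constant includes a factor $(\tau_1\tau_2)^{-1/2}$ that comes from using $\mu$ in place of Lebesgue measure.

For $\lambda\in2^{\Z}$, define the frustum $S_\lambda:=\Sigma\cap\{\lambda\le|\xi|<2\lambda\}$. Its measure is comparable to
\[
V_\lambda:=\min\{1,\lambda\}^d\jp{\lambda}^{d-1}.
\]
We write $\fF_q(a,b,r)$ for the statement that
\begin{equation}\label{frusta}
\|\fE f_1\,\fE f_2\|_{q/2}\lesssim\delta^{-A}\,m^{2d(a-\frac1r)}\big(\jp{\lambda_1}\jp{\lambda_2}\big)^{(d-1)(b-\frac1r)}\big(\mu(\Omega_1)\mu(\Omega_2)\big)^{\frac1r},\qquad m:=\min\{1,\lambda_2\},
\end{equation}
whenever $\lambda_1\le\lambda_2$, the sets $\Omega_j\subseteq S_{\lambda_j}$ are $\delta$-separated, and $|f_j|\le\chi_{\Omega_j}$.

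\begin{lemma}\label{two frusta}
If $q>q_*$, then $\fF_q(a(q),b(q),2)$ holds.
\end{lemma}

\begin{proof}
With $\sigma:=\frac{d+1}q-\frac{d-1}2$, the claimed coefficient of $(\mu(\Omega_1)\mu(\Omega_2))^{1/2}$ is
\begin{equation}\label{claimed}
\delta^{-A}m^{d-\frac{2(d+2)}q}\big(\jp{\lambda_1}\jp{\lambda_2}\big)^{-\sigma}.
\end{equation}
For $q=\infty$ the claim follows from $|\fE f_j|\le\mu(\Omega_j)\lesssim(m^d\jp{\lambda_j}^{d-1}\mu(\Omega_j))^{1/2}$. The exponents in \eqref{claimed} are affine in $1/q$, so by H\"older's inequality we may assume that $q_*<q\le4$.

For any points $(\tau_j,\eta_j)\in\Omega_j$, with directions $\omega_j$, the parameters of Theorem \ref{candy} satisfy
\[
\delta m\lesssim\alpha\lesssim m,\qquad\beta\lesssim m.
\]
Indeed, the first term of $\alpha$ is $O(m)$, and the second is comparable to $(m\min\{1,\lambda_1\})^{1/2}|\omega_1-\omega_2|$. This gives the upper bound for $\alpha$, and also the lower bound if $\lambda_1>m/4$. If $\lambda_1\le m/4$, then $|\eta_1|\le\frac12\min\{1,|\eta_2|\}$, so the first term is comparable to $m$. Finally, $\beta\lesssim m$ because either $m=1$ or $\tau_1\sim1$.

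In particular, $\alpha\tau_j\gtrsim\delta\lambda_j$. Cut each $\Omega_j$ into $O(\delta^{-d})$ pieces whose diameter in $\xi$ is at most a small multiple of $\delta\lambda_j$, and apply Theorem \ref{candy} to every pair of pieces. This yields the coefficient
\[
\delta^{-A}\big(m\jp{\lambda_1}\big)^{-2\sigma}\bigg(\frac{m\jp{\lambda_1}}{\jp{\lambda_2}}\bigg)^{1-\frac2q},
\]
which is \eqref{claimed} times $(\jp{\lambda_1}/\jp{\lambda_2})^{1-\frac2q-\sigma}$. The last exponent is positive because $q>q_*$.
\end{proof}

The triangle inequality suffices to sum over the frusta.

\begin{lemma}\label{summation}
Let $q\ge2$. Then $\fF_q(a,b,r)$ implies $\fB(p\to q)$ whenever $r<p<\infty$ and $b\le\frac1p\le a$.
\end{lemma}

\begin{proof}
Replacing $a$ and $b$ by $\frac1p$ can only increase the right side of \eqref{frusta}. Since $\frac1p-\frac1r<0$ and $m\ge\min\{1,\lambda_j\}$, the coefficient there is at most $\delta^{-A}(V_{\lambda_1}V_{\lambda_2})^{\frac1p-\frac1r}$. Now let $\Omega_j$ and $f_j$ be as in $\fB(p\to q)$, and set $M:=\mu(\Omega_1\cup\Omega_2)$. Decomposing both functions into frusta, we get
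\[
\|\fE f_1\,\fE f_2\|_{q/2}\lesssim\delta^{-A}\bigg(\sum_{\lambda\in2^\Z}V_\lambda^{\frac1p-\frac1r}\min\{V_\lambda,M\}^{\frac1r}\bigg)^2\lesssim\delta^{-A}M^{\frac2p},
\]
because the terms decay geometrically on both sides of $V_\lambda\sim M$.
\end{proof}

Together, the two lemmas show that
\begin{equation}\label{range}
\fB(p\to q)\text{ holds whenever $q>q_*$, $2<p<\infty$, and \eqref{scaling} is satisfied.}
\end{equation}

\section{Splitting at the median and proof of Theorem \ref{unconditional}}\label{sec:split}

We now pass from bilinear to linear estimates. Recall that $\Sigma$ is a model of hyperbolic space, with the Lorentz-invariant metric $\rho$ given by $\cosh\rho((\tau,\xi),(\tau',\xi'))=\tau\tau'-\xi\cdot\xi'$. Set $\kappa:=\frac1{4d}$.

\begin{lemma}\label{splitting}
Let $\Omega\subset\Sigma$ be bounded, with $M:=\mu(\Omega)>0$, and let $n$ be a positive integer. There exist a Lorentz transformation $L$ and a partition $L\Omega=\Omega_1\cup\Omega_2\cup\Omega_3$ such that $\Omega_1$ and $\Omega_2$ are $\frac\kappa n$-separated and
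\[
\mu(\Omega_1),\,\mu(\Omega_2)\ge\kappa M,\qquad\mu(\Omega_3)\le M/n.
\]
In particular, each of the three parts has measure at most $(1-\kappa)M$.
\end{lemma}

\begin{proof}
The function $z\mapsto\int_\Omega\rho(z,\zeta)\,d\mu(\zeta)$ is continuous on $\Sigma$ and tends to infinity with $z$. It therefore has a minimum point, a \emph{median} of $\Omega$. After a Lorentz transformation, we may assume that this point is the vertex.

Let $z_s:=(\cosh s,e_k\sinh s)$, where $e_k$ is a coordinate vector. For $\zeta=(\tau,\xi)$ with $\xi\ne0$, the function
\[
s\mapsto\rho(z_s,\zeta)=\operatorname{arcosh}(\tau\cosh s-\xi_k\sinh s)
\]
is $1$-Lipschitz, and its derivative at $s=0$ is $-\xi_k/\sqrt{\tau^2-1}=-\omega_k$. By minimality and dominated convergence,
\[
\int_\Omega\omega_k\,d\mu=0,\qquad k=1,\dots,d.
\]
Since $\sum_k|\omega_k|\ge1$, we can fix $k$ with $\int_\Omega|\omega_k|\,d\mu\ge M/d$. The positive and negative parts of $\omega_k$ then both have integral at least $2\kappa M$. As $|\omega_k|\le1$, each of the sets $\Omega\cap\{\omega_k>\kappa\}$ and $\Omega\cap\{\omega_k<-\kappa\}$ has measure at least $\kappa M$.

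Partition $[-\kappa,\kappa]$ into $n$ intervals of equal length. One of them, $I$, satisfies $\mu(\Omega\cap\{\omega_k\in I\})\le M/n$. Let $\Omega_1$ and $\Omega_2$ be the parts of $\Omega$ where $\omega_k$ lies to the left and to the right of $I$, and let $\Omega_3$ be the rest.
\end{proof}

\begin{proposition}\label{deduction}
Let $2\le q<\infty$. Assume either that
\begin{itemize}
\item[(i)] $1\le p<q$ and $\fB(p\to q)$ holds, or that
\item[(ii)] $p=q$, and $\fB(p_1\to q)$ and $\fB(p_2\to q)$ hold for some $1\le p_1<q<p_2$.
\end{itemize}
Then
\begin{equation}\label{restricted}
\|\fE f\|_q\lesssim\mu(\Omega)^{1/p}\qquad\text{whenever $|f|\le\chi_\Omega$ and $\mu(\Omega)<\infty$.}
\end{equation}
\end{proposition}

\begin{proof}
By Fatou's lemma, we need only consider bounded sets $\Omega$ with $M:=\mu(\Omega)>0$. Split $\Omega$ by Lemma \ref{splitting}. The constants defined below are unaffected by the symmetry \eqref{invariance}, so we may take $L$ to be the identity. Put $f_j:=f\chi_{\Omega_j}$. For $u,v\ge0$,
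\[
u+v=\max\{u,v\}+\min\{u,v\}\le(u^q+v^q)^{1/q}+(uv)^{1/2}.
\]
Hence, for every $U\subseteq\R\times\R^d$,
\begin{equation}\label{key}
\|\fE f\|_{L^q(U)}\le\Big(\|\fE f_1\|_{L^q(U)}^q+\|\fE f_2\|_{L^q(U)}^q\Big)^{1/q}+\|\fE f_3\|_{L^q(U)}+\|\fE f_1\,\fE f_2\|_{q/2}^{1/2}.
\end{equation}

(i) Fix $T<\infty$. Let $K$ be the least constant such that $\|\fE f\|_{L^q(U)}\le K\mu(\Omega)^{1/p}$ whenever $|f|\le\chi_\Omega$, $\Omega$ is bounded, $\mu(\Omega)\le T$, and $|U|\le T$. It is finite because $|\fE f|\le\mu(\Omega)$. Since the cut is balanced,
\[
\mu(\Omega_1)^{q/p}+\mu(\Omega_2)^{q/p}\le(1-\kappa)^{q/p-1}M^{q/p}.
\]
Apply the definition of $K$ to each $f_j$ in \eqref{key}, and apply $\fB(p\to q)$ to the last term. Dividing by $M^{1/p}$ and taking the supremum, we obtain
\[
K\le\Big((1-\kappa)^{\frac1p-\frac1q}+n^{-\frac1p}\Big)K+Cn^A.
\]
As $p<q$, we can choose $n=n(d,p,q)$ so that the coefficient of $K$ on the right is less than $1$. Thus $K$ is bounded independently of $T$, and \eqref{restricted} follows on letting $T\to\infty$.

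(ii) Let $\gamma:=(1-\kappa)^{-1}$. For integers $l\ge0$, let $K_l$ be the best constant in \eqref{restricted} for bounded sets of measure at most $\gamma^l$. Part (i), applied with $p_1$, shows that $K_0<\infty$. If $l\ge1$ and $\gamma^{l-1}<M\le\gamma^l$, then each $\Omega_j$ has measure at most $\gamma^{l-1}$. So \eqref{key}, with $U=\R\times\R^d$, and $\fB(p_2\to q)$ give
\[
K_l\le\big(1+n^{-\frac1q}\big)K_{l-1}+Cn^A\gamma^{-l(\frac1q-\frac1{p_2})}.
\]
With $n=\lceil l^{2q}\rceil$, this implies $K_l\le(1+l^{-2})K_{l-1}+\varepsilon_l$, where $\sum_l\varepsilon_l<\infty$. Hence $\sup_lK_l<\infty$.
\end{proof}

To reach strong type estimates we use the Marcinkiewicz theorem \cite[Chapter V, Theorem 3.15]{SW} in the following form. If \eqref{restricted} holds at both ends of a segment in the $(\frac1p,\frac1q)$-square that is neither horizontal nor vertical, then $\fE(p\to q)$ holds at each interior point of the segment where $p\le q$. At the point $(1,0)$, both \eqref{restricted} and $\fE(1\to\infty)$ are trivial.

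\medskip
{\bf Proof of Theorem \ref{unconditional}.} Let $(p,q)$ satisfy \eqref{scaling} and $q>\max\{q_*,p\}$. If $q=\infty$, then $p=1$, so assume $q<\infty$. Condition \eqref{scaling} holds all along the ray from $(1,0)$ through $(\frac1p,\frac1q)$, and the condition $q>\max\{q_*,p\}$ defines an open initial segment of this ray. That segment contains the given point. It also contains the point with $p=2$, since there $q\ge\frac{2(d+2)}d>q_*>2$. Choose a point of the segment beyond both of these. At that point \eqref{restricted} holds, by \eqref{range} and Proposition \ref{deduction}(i). Interpolation with $(1,0)$ gives $\fE(p\to q)$.

If $d=2$ and $\frac{10}3<q<4$, then $b(q)<\frac1q<a(q)$, so \eqref{range} gives $\fB(p\to q)$ for all $p$ near $q$. By Proposition \ref{deduction}(ii), \eqref{restricted} holds with $p=q$ throughout this open interval. Interpolation along the diagonal completes the proof. \qed

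\section{Conic decoupling and proof of Theorem \ref{conditional}}\label{sec:decoupling}

For the conditional result, only the input to Lemma \ref{summation} changes. We use the decoupling theorem of Bourgain and Demeter \cite[Theorem 1.2]{BD}. Divide the $\lambda^{-2}$-neighborhood of the cone $\{(|\xi|,\xi):1\le|\xi|\le2\}$ into $O(\lambda^{d-1})$ sectors $P$ of angular width $\sim\lambda^{-1}$. If each $F_P$ has Fourier support in $P$, then
\begin{equation}\label{decoupling}
\Big\|\sum_PF_P\Big\|_q\lesssim_\varepsilon\lambda^\varepsilon\Big(\sum_P\|F_P\|_q^2\Big)^{1/2}\qquad\text{for }2\le q\le\tfrac{2(d+1)}{d-1}\text{ and }\varepsilon>0.
\end{equation}

\begin{lemma}\label{from local}
Under the hypothesis of Theorem \ref{conditional}, $\fF_{q_0}(a(q_0),\frac12+\varepsilon,p_0)$ holds for every $\varepsilon>0$.
\end{lemma}

\begin{proof}
We have $p_0>2$ because $q_0<\frac{2(d+2)}d$. Also $q_0>2$: if $f$ is integrable and nonzero, then $\fE f$ is bounded and, by Plancherel's theorem, not in $L^2$. Since $a(q_0)=\frac1{p_0}$, the Cauchy--Schwarz inequality reduces the lemma to the bound
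\begin{equation}\label{one frustum}
\|\fE f\|_{q_0}\lesssim_\varepsilon\jp{\lambda}^{(d-1)(\frac12-\frac1{p_0})+\varepsilon}\|f\|_{p_0}\qquad\text{for $f$ supported in $S_\lambda$.}
\end{equation}
For $\lambda\le1$ this is the hypothesis. For $\lambda>1$ we have $0\le\tau-|\xi|\le\lambda^{-1}$ on $S_\lambda$, so $\lambda^{-1}S_\lambda$ lies in the $\lambda^{-2}$-neighborhood of the cone. After a dilation, \eqref{decoupling} therefore applies to the functions $\fE f_P$, where $f_P:=f\chi_{\lambda P}$. The distance $\rho$ between two points of $S_\lambda\cap\lambda P$ satisfies
\[
\cosh\rho=(\tau\tau'-|\xi||\xi'|)+\tfrac12|\xi||\xi'||\omega-\omega'|^2\lesssim1.
\]
Thus $O(1)$ Lorentz images of $\Sigma_0$ cover $S_\lambda\cap\lambda P$, and the hypothesis gives $\|\fE f_P\|_{q_0}\lesssim\|f_P\|_{p_0}$. Now \eqref{one frustum} follows from \eqref{decoupling} and H\"older's inequality in $P$.
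\end{proof}

{\bf Proof of Theorem \ref{conditional}.} Let $(p,q)$ be as in the theorem. Take $q_*<q_1<\frac{2(d+2)}d$, and define $\theta\in(0,1)$ by $\frac1q=\frac\theta{q_0}+\frac{1-\theta}{q_1}$. Lemma \ref{from local} at $q_0$, Lemma \ref{two frusta} at $q_1$, and H\"older's inequality give $\fF_q(a(q),b,r)$ with
\[
b=\theta\Big(\frac12+\varepsilon\Big)+(1-\theta)b(q_1),\qquad\frac1r=\theta a(q_0)+\frac{1-\theta}2.
\]
Since $a(q_1)<\frac12$, we have $\frac1p\le a(q)<\frac1r$. Moreover,
\[
b(q_*)=\frac{d^2+2d-7}{2(d-1)(d+3)},\qquad\frac12-b(q_*)=\frac2{(d-1)(d+3)},
\]
so $b$ tends to the right side of \eqref{extra} as $q_1\to q_*$ and $\varepsilon\to0$. We may therefore arrange that $b\le\frac1p$. Then Lemma \ref{summation} gives $\fB(p\to q)$, and Proposition \ref{deduction}(i) gives \eqref{restricted}. The conditions on $(p,q)$ persist when $(\frac1p,\frac1q)$ moves slightly farther along its ray from $(1,0)$. Interpolation with $(1,0)$ thus yields $\fE(p\to q)$. \qed

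\section{Remarks on possible improvements}\label{sec:remarks}

Proposition \ref{deduction} does not require $q>q_*$. Since $\fE(p\to q)$ implies $\fB(p\to q)$ by the Cauchy--Schwarz inequality, the part of Conjecture \ref{conj} with $p<q$ is equivalent to the validity of $\fB(p\to q)$ throughout the same range.

Theorem \ref{conditional} also extends to the diagonal, as does its counterpart in \cite{BOS}. Suppose that $\max\{q_0,\frac{2(d+1)}d\}<q<q_*$ and that \eqref{extra} holds with $p=q$. Then $\frac1q<a(q)$, so the proof above gives $\fB(p\to q)$ for all $p$ near $q$. These conditions on $q$ are open, and $\fE(q\to q)$ follows from Proposition \ref{deduction}(ii) and interpolation.

Finally, recent preprints announce the restriction conjecture for spheres; see \cite{Chung} and the work of OpenAI cited there. By the slicing argument of \cite[Proposition 6.1]{Bruce}, this would settle Conjecture \ref{conj} on the conic line $\frac1p=b(q)$. Nothing in this article depends on those results.

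\end{document}
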